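\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\vect}{\mathsf{Vect}}
\newcommand{\svect}{\mathsf{sVect}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Mainthm}{Theorem}
\newtheorem{Question}[Mainthm]{Question}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
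\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Simple Boundaries Force Turaev--Viro TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the three-dimensional topological field theories with boundary defects whose state space on the disk is one-dimensional. No locality condition is imposed, no fusion category is given in advance, and the theory is not assumed to extend to circles or points. Up to an Euler term and a summand that does not see the boundary, every such theory is the Turaev--Viro theory of a spherical superfusion category. The locality conditions of Steffen and Schweigert thus become consequences of functoriality. In the presence of defects, the prefix `super' cannot be omitted. Without defects it can be omitted for unitary theories, and omitting it in general is equivalent to the open conjecture that every fusion category admits a spherical structure.
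\end{abstract}

\section{Introduction}

A three-dimensional topological quantum field theory (TQFT) can be recognized as a state sum in two ways. One may assume that it extends down to points and read off a fusion category from its lowest layer. Alternatively, one may stay with surfaces and 3-manifolds, allow the 3-manifolds to have a free boundary, and compute the bulk from the boundary. This paper concerns the second approach.

Our starting point is the work of Steffen and Schweigert \cite{SS}. They fix a spherical fusion category $\cC$ and let $\cC$-colored graphs live on the free boundary. They call a theory \emph{boundary local} if it satisfies four conditions (P1)--(P4). These prescribe the effect of removing a ball, of drilling a tunnel and of cutting along a disk, and the value of a decorated ball. A multiplicative invariant with these properties is the Turaev--Viro invariant of $\cC$, and a TQFT with these properties is the Turaev--Viro TQFT \cite[Theorems~3.8 and~3.24]{SS}.

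The four conditions take the category, its simple objects and their dimensions as input. They have a consequence in which $\cC$ does not appear: the state space of the undecorated disk is one-dimensional. This space is the algebra of local operators on the boundary, and we call the boundary \emph{simple} if it is one-dimensional.

\begin{Question}\label{Q}
Does every TQFT with a simple boundary have a state sum description?
\end{Question}

Three adjustments are needed. A theory can be multiplied by an Euler theory $E_\lambda$. One can add a TQFT $W$ that vanishes on all connected manifolds with free boundary. Finally, the morphism spaces entering the state sum may be super vector spaces. Our main result is that nothing else happens. The ground field is algebraically closed of characteristic zero.

\begin{Mainthm}[Theorem~\ref{thmMain}]\label{thmB}
Let $Z$ be a boundary-defect TQFT with an arbitrary, possibly empty, set of defect labels. Its boundary is simple if and only if
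\[
Z\cong E_\lambda\otimes\bigl((|\cdot|_{\cD}\circ F)\oplus W\bigr),
\]
where $|\cdot|_{\cD}$ is the Turaev--Viro theory of a spherical superfusion category $\cD$, and $F$ replaces the defect labels by objects and morphisms of $\cD$.
\end{Mainthm}

So boundary locality holds by itself, for the category $\cD$ of all boundary lines of $Z$. This category is reconstructed from $Z$, and it may be larger than the category of labels one started with. To decide whether it is a prescribed category $\cC$, little remains to be checked.

\begin{Mainthm}[Theorem~\ref{thmAx}]\label{thmC}
A TQFT with $\cC$-colored boundary defects is the Turaev--Viro theory of $\cC$ if and only if it satisfies \textup{(P4)} and its state spaces on the marked disks, the annulus and the sphere have the expected dimensions. For TQFTs, the tunnel condition \textup{(P2)} follows from the other three conditions.
\end{Mainthm}

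One would like to have an ordinary spherical fusion category in Theorem~\ref{thmB}. With defects this is impossible (Example~\ref{exSuper}). Without defects we determine exactly what it would take.

\begin{Mainthm}[Theorem~\ref{thmSph} and Corollary~\ref{corUn}]\label{thmD}
For unitary theories without defects, Theorem~\ref{thmB} holds with an ordinary spherical fusion category. It does so for all theories without defects if and only if every fusion category admits a spherical structure.
\end{Mainthm}

The last statement is the spherical form of \cite[Conjecture~2.8]{ENO}; see also \cite[Question~4.8.3]{EGNO} and, for recent work, \cite{CJ,LR}. To our knowledge it is open, and we do not settle it. We also stress that our results concern TQFTs. We do not weaken the hypotheses of \cite[Theorem~3.8]{SS} for invariants that are not known to come from a functor.

The closest earlier result besides \cite{SS} is the theorem of Freed and Teleman \cite{FT} that a Reshetikhin--Turaev theory has a nonzero boundary theory if and only if it is a Turaev--Viro theory. It assumes that bulk and boundary are fully extended. The classification in \cite{BDSV,Lim} assumes an extension to circles. In both settings a category is part of the data, whereas we start from vector spaces and linear maps alone. In the opposite direction, theories with free boundary have been constructed from a given category in \cite{LMWW,LMWW2,RW,W}.

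The proof of Theorem~\ref{thmB} has three steps. A trace argument shows that the state space of the annulus is a semisimple algebra, whose idempotents provide labels for closed loops on the boundary. These loops are then cut open into lines with endpoints. The state spaces of disks with such endpoints form the category $\cD$. Several tools are borrowed. Cutting the loops uses the universal construction \cite{BHMV}, followed by an elementary case of Deligne's theorem on super fiber functors \cite{De}. The use of traces of nilpotent endomorphisms to prove semisimplicity is familiar from \cite{AK}. The passage from disks to a category is the planar algebra formalism of \cite{Jo}, also used for TQFTs in \cite{Liu}.

Section~\ref{secPrel} fixes conventions and constructs $|\cdot|_{\cD}$. Section~\ref{secMain} proves Theorem~\ref{thmB}. Section~\ref{secApp} proves Theorems~\ref{thmC} and~\ref{thmD} and gives a criterion for theories without boundary.

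\section{Preliminaries}\label{secPrel}

\subsection{Spherical fusion and superfusion categories}

Let $\K$ be algebraically closed of characteristic zero. We write $\vect\subset\svect$ for the categories of finite-dimensional vector spaces and super vector spaces, the latter with even maps and the Koszul symmetry. For a simple object $x$ of a spherical fusion category put $d_x=\dim(x)$. The numbers $d_x^2$ do not depend on the spherical structure and are totally positive algebraic numbers \cite[Section~2.2]{ENO}. In particular, a nonempty sum of them is nonzero.

\begin{Definition}
A \emph{spherical superfusion category} is a spherical fusion category $\cD$ with an object $\psi$ of its Drinfeld center such that $\psi\otimes\psi\cong\one$ in the center, the self-braiding of $\psi$ is $-1$, and $\dim(\psi)=-1$. It is \emph{split} if $\cD$ has a $\Z/2$-grading in which $\psi$ is odd.
\end{Definition}

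A split category is $\cD_0\boxtimes\svect$, where $\cD_0$ is the neutral component. We regard ordinary spherical fusion categories $\cD_0$ as superfusion categories in this way.

By \cite[Theorem~1.15]{BE}, the first two conditions on $\psi$ are equivalent to $\cD$ being the even part of a monoidal category enriched in super vector spaces, with an odd isomorphism $\zeta\colon\one\to\psi$. The odd morphisms $X\to Y$ are the morphisms $\psi\otimes X\to Y$ of $\cD$. The pivotal structure is natural for all enriched morphisms if and only if it is natural for $\zeta$, which is the condition $\dim(\psi)=-1$. Hence the enriched category has the usual spherical graphical calculus. Rotating a coupon through $2\pi$ acts trivially, so that, in contrast to the fermionic state sums of \cite{GK}, no spin structure will be needed.

A \emph{word} $w$ is a finite sequence of objects with signs, and $\overline w$ is the reversed word with opposite signs. Let $H(w)$ be the super vector space of enriched morphisms from $\one$ to the tensor product described by $w$. A graph on $S^2$ whose empty coupons have types $w_1,\dots,w_n$ defines an even functional on $H(w_1)\otimes\dots\otimes H(w_n)$. In particular, there is a perfect pairing $H(\overline w)\otimes H(w)\to\K$, and we denote its copairing by $*_w$. All computations below are contractions of even tensors in $\svect$, which accounts for all signs.

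Since $d_{\psi x}=-d_x\neq0$, the simple objects form pairs $\{x,\psi x\}$. Choose a set $\cO$ containing one member of each pair, and put
\[
\mu=\sum_{x\in\cO}d_x^2\neq0 .
\]
We need three rules. The first two restate the definition of $*_w$, and the third expresses semisimplicity.
\begin{enumerate}[(G1)]
\item A subgraph adjacent to one of two coupons filled with a copairing can be moved to the other.
\item Two spherical graphs with coupons of types $w$ and $\overline w$, filled with $*_w$, evaluate to their connected sum along these coupons.
\item Parallel strands equal $\sum_{x\in\cO}d_x\Gamma_x$, where in $\Gamma_x$ the strands end on two coupons that are filled with the copairing and joined by an edge labeled $x$.
\end{enumerate}
The \emph{Kirby color} is the formal label $\sum_{x\in\cO}d_x\,x$. Any edge can be slid over a Kirby-colored loop: fuse it with the loop by (G3), carry one coupon around the loop, and apply (G3) backwards with the two summation labels exchanged.

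\subsection{Cobordism categories and boundary-defect TQFTs}

All manifolds are compact and oriented, and $I=[0,1]$. A \emph{label system} $\Lambda$ consists of a set of edge labels and a set of coupon labels. Each coupon label has a type, which is a word in the edge labels. The rigid symmetric monoidal category $\Cob^\Lambda$ is defined as in \cite[Section~2.2]{SS}. Its objects are surfaces with finitely many signed, labeled points on the boundary. A morphism $\Sigma\to\Sigma'$ is a homeomorphism class of 3-manifolds $M$ with an embedding $\overline\Sigma\sqcup\Sigma'\hookrightarrow\partial M$. The rest of $\partial M$ is the \emph{free boundary}, and it carries a labeled graph ending at the marked points. Loops without coupons are allowed. No relations between labels are imposed.

A \emph{boundary-defect TQFT} is a symmetric monoidal functor $Z\colon\Cob^\Lambda\to\vect$. The objects and morphisms of a spherical fusion category $\cC$ form a label system, which gives the category $\Cob^{\cC}$ of \cite{SS}. The empty label system gives theories without defects. Closed surfaces and cobordisms without free boundary form the subcategory $\Cob_3$. A \emph{relabeling} $F\colon\Lambda\to\cD$ sends edge labels to objects and coupon labels to morphisms of the matching type. It induces a functor $F\colon\Cob^\Lambda\to\Cob^{\cD}$.

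We write $\D$ for the unmarked disk, $\D_w$ for the disk whose marked points read $w$, and $\An=S^1\times I$. The boundary of $Z$ is \emph{simple} if $\dim Z(\D)=1$. We use the following terms.
\begin{itemize}
\item The \emph{collar} of a graph $\Gamma\subset\Sigma$ is $\Sigma\times I\colon\varnothing\to\Sigma$, with $\Gamma$ drawn on $\Sigma\times\{0\}$ and its ends continued along $\partial\Sigma\times I$.
\item A \emph{pocket} is an open ball removed from the interior. A \emph{tunnel} is a neighborhood, removed from $M$, of a proper arc with ends on the free boundary and off the graph.
\item A \emph{cutting disk} is a properly embedded disk whose boundary lies in the free boundary, is transverse to the edges and misses the coupons. It has a neighborhood $\D_w\times I$.
\item To \emph{insert} $v\in Z(\Xi)$ along a subsurface $\Xi$ of the boundary is to treat $\Xi$ as incoming and evaluate on $v$.
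\end{itemize}
The conditions of \cite[Definition~3.3]{SS} on a theory with labels in $\cC$ concern morphisms $\varnothing\to\varnothing$ and read as follows.
\begin{enumerate}[(P1)]
\item A pocket multiplies the value by $\dim(\cC)$.
\item A tunnel with Kirby-colored meridian does not change the value.
\item Cutting along a cutting disk and capping with coupons filled with $*_w$ does not change the value.
\item The value of a decorated ball is the evaluation of its graph.
\end{enumerate}

For $\lambda\in\K^\times$, the \emph{Euler theory} $E_\lambda$ sends every surface to $\K$ and $M\colon\Sigma\to\Sigma'$ to $\lambda^{\chi(M)-\chi(\Sigma)}$. It is isomorphic to the trivial theory on $\Cob_3$. Direct sums of theories are formed on connected surfaces and cobordisms, and extended multiplicatively. A TQFT $W$ on $\Cob_3$ is extended by zero to connected surfaces with boundary and connected cobordisms with free boundary. An idempotent $p$ of the commutative algebra $Z(S^2)$ gives a decomposition $Z\cong pZ\oplus(1-p)Z$, where $pZ$ is obtained by inserting $p$ into every connected component \cite{DJ,Sa}.

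\subsection{The Turaev--Viro theory of a superfusion category}

\begin{Definition}
Let $\cD$ be a spherical superfusion category. A symmetric monoidal functor $T\colon\Cob^{\cD}\to\svect$ is \emph{boundary local} if there are even isomorphisms $T(\D_w)\cong H(w)$ such that:
\begin{enumerate}[(L1)]
\item the collar of a single coupon labeled $f$ gives the vector $f$, and a decorated ball whose coupons are made into incoming disks gives the functional of the graphical calculus;
\item a tunnel with Kirby-colored meridian does not change $T$;
\item a pocket multiplies $T$ by $\mu$.
\end{enumerate}
\end{Definition}

By (L1), coupons may be filled with vectors of either parity. Moreover, the bent cylinder over $\D_w$ gives the pairing of $H(\overline w)$ with $H(w)$. Therefore:
\begin{enumerate}[(L1)]
\setcounter{enumi}{3}
\item cutting along a cutting disk and inserting $*_w$ does not change $T$.
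\end{enumerate}

For ordinary categories the next proposition is known \cite{LMWW,LMWW2,RW,SS}. We give the standard argument in a form that covers the super case. It does not use the hypothesis on skeleton independence made in \cite[Section~2.3]{SS}.

\begin{Proposition}\label{propTV}
Every spherical superfusion category $\cD$ has a boundary local theory $|\cdot|_{\cD}$, unique up to monoidal isomorphism. Its state spaces are spanned by collars.
\end{Proposition}

\begin{proof}
We first define a number $\omega(M)$ for each decorated manifold whose whole boundary is free, multilinear in the vectors in the coupons.

(1) Let $M$ be a disjoint union of handlebodies. Choose disjoint cutting disks that divide $M$ into balls, cut, insert copairings and evaluate. By (G1) the result is unchanged when a disk is isotoped across the graph. By (G2) it is unchanged when a further disjoint disk is added. Any two disk systems are connected by these operations and their inverses. Indeed, circles of intersection are removed by isotopy. An outermost arc of intersection in the second system splits a disk of the first into two, and adding these two and deleting the old one lowers the number of intersections. So $\omega(M)$ is well defined. It respects the graphical calculus inside any disk of $\partial M$, since the cutting disks can be moved off that disk.

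(2) Let $M$ be connected with nonempty boundary. Choose disjoint tunnels whose complement is a handlebody, give their meridians the Kirby color, and apply (1). By the Reidemeister--Singer theorem for manifolds with boundary and the uniqueness of spines of compression bodies \cite{Sch}, two such tunnel systems are related by the following moves: isotopies during which the feet move on $\partial M$, slides of one tunnel over another, and addition or deletion of a small boundary-parallel tunnel. When a foot passes an edge or another meridian, that curve slides over a Kirby-colored loop, which preserves the value. A small boundary-parallel tunnel is removed by cutting along the disk between it and the boundary and using (G3) for the empty word. So $\omega(M)$ is well defined. For closed connected $M$, let $\omega(M)$ be $\mu^{-1}$ times the value of $M$ with a pocket. Extend $\omega$ multiplicatively.

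(3) The invariant obeys the local rules. Given a tunnel, choose a tunnel system for its complement with feet off the given tunnel. Together they form a system for $M$, which gives (L2). Given a cutting disk, a tunnel system for the cut manifold with feet off the two new disks is a system for $M$, which gives (L4). If a pocket is joined to the boundary by a tunnel, one recovers $M$ with a contractible Kirby-colored loop, of value $\mu$. Together with the definition for closed $M$, this gives (L3).

(4) Consider a cylinder $\Sigma\times I$. Make one pocket in each closed component of $\Sigma\times\{\frac12\}$. Choose disjoint proper arcs that cut the rest of this middle surface into disks. Drill tunnels along the arcs and cut along the disks. The rules (L2)--(L4) turn the cylinder into a finite linear combination of disjoint unions of two collars, one at each end.

(5) Let $|\Sigma|_{\cD}$ be the span of all decorated cobordisms $\varnothing\to\Sigma$, with coupons of either parity, modulo the radical of the pairing defined by gluing and $\omega$. Cobordisms act by gluing. By (4), this super vector space is finite-dimensional and spanned by collars. The map $|\Sigma|_{\cD}\otimes|\Sigma'|_{\cD}\to|\Sigma\sqcup\Sigma'|_{\cD}$ is injective by multiplicativity and surjective by (4). By (L4) and perfectness of the pairing, $|\D_w|_{\cD}=H(w)$. So $|\cdot|_{\cD}$ is boundary local.

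If $T$ is any boundary local theory, the rules force its values on morphisms $\varnothing\to\varnothing$ to be $\omega$. By (4), collars span both $T(\Sigma)$ and its dual $T(\overline\Sigma)$. Hence $T(\Sigma)$ is the quotient described in (5), compatibly with gluing and disjoint union.
\end{proof}

Let $M$ be closed, with a skeleton whose regions are disks and which has $n$ three-cells. Applying (L3), (L2), (L4) and (L1) to the cells in order of decreasing dimension, as in the proof of \cite[Theorem~3.8]{SS}, gives the state sum
\[
|M|_{\cD}=\mu^{-n}\sum_{c\colon\{\text{regions}\}\to\cO}\Bigl(\prod_a d_{c(a)}\Bigr)\,|c| .
\]
Here $|c|$ is the contraction of the link graphs of the vertices with the copairings of the edges. For an ordinary category $\cD_0$, we write $|\cdot|_{\cD_0}$ for the restriction of $|\cdot|_{\cD_0\boxtimes\svect}$ to $\Cob^{\cD_0}$. It takes values in $\vect$ by step (4) and satisfies (P1)--(P4). On $\Cob_3$ it is the usual Turaev--Viro TQFT \cite[Section~5]{LMWW2}.

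\section{Reconstruction from the boundary}\label{secMain}

\begin{Theorem}\label{thmMain}
Let $\Lambda$ be a label system and $Z\colon\Cob^\Lambda\to\vect$ a symmetric monoidal functor. Then $\dim Z(\D)=1$ if and only if there are a spherical superfusion category $\cD$, a relabeling $F\colon\Lambda\to\cD$, a scalar $\lambda\in\K^\times$ and a TQFT $W\colon\Cob_3\to\vect$ with a monoidal isomorphism
\[
Z\cong E_\lambda\otimes\bigl((|\cdot|_{\cD}\circ F)\oplus W\bigr).
\]
\end{Theorem}

The right-hand side has a one-dimensional disk space, so only one implication needs proof. For the rest of this section assume $\dim Z(\D)=1$.

A ball with three disks on its boundary makes $Z(\D)$ a commutative algebra. Its unit is the empty collar $b$, so $b\neq0$. The ball $b^*\colon Z(\D)\to\K$ is obtained from $b$ by the perfect pairing, so $b^*\neq0$. Hence $\lambda:=Z(B^3)=b^*b$ is nonzero, and $b\,b^*=\lambda\id$. Replacing $Z$ by $E_{\lambda^{-1}}\otimes Z$, we assume $\lambda=1$. Then \emph{cutting along a cutting disk that meets no edge does not change $Z$}.

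\subsection{The algebra of the annulus}\label{secAnn}

The assignment $S\mapsto Z(S\times I)$, with $S\times\partial I$ free, is a two-dimensional TQFT. Thus $A:=Z(\An)$ is a commutative Frobenius algebra. We denote its product by juxtaposition, its unit by $\Omega$, its counit by $\epsilon$ and its coproduct by $\Delta$.

An oriented simple closed curve in the free boundary, disjoint from the graph, can be \emph{labeled} by $a\in A$: we insert $a$ along an annular neighborhood. Labeled loops obey three rules.
\begin{enumerate}[({A}1)]
\item A loop labeled $a$ that bounds an empty disk in the free boundary contributes the factor $\epsilon(a)$.
\item A tunnel whose meridian is labeled $\Omega$ does not change $Z$.
\item Suppose a cutting disk misses the graph and meets the labeled loops in exactly two points, with opposite directions. Cut along the disk and reconnect the loose ends on each side. If the points lie on two loops labeled $a$ and $a'$, then $Z$ is unchanged when the new loop is labeled $aa'$. If they lie on one loop labeled $a$, then $Z$ is unchanged when the two new loops are labeled by $\Delta(a)$.
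\end{enumerate}
For (A1), cut off a ball containing the loop; its value is $\epsilon(a)$ by definition. For (A2), note that $\Omega=Z(\D\times I)$ fills the tunnel again. For (A3), consider a regular neighborhood of the union of the disk and the labeled annuli that it meets. Because the two directions are opposite, this neighborhood is a product $P\times I$, where $P$ is a pair of pants and $P\times\partial I$ is free. Its complement is the cut manifold, and its frontier consists of annuli around the reconnected loops. This proves (A3).

There is a second associative product $*$ on $A$, given by a solid torus with three longitudinal annuli. It is characterized by the rule that two adjacent parallel loops labeled $a$ and $a'$ can be replaced by one loop labeled $a*a'$. Its unit is the empty collar. By (A1), $\epsilon\colon(A,*)\to\K$ is a unital algebra homomorphism.

\begin{Proposition}\label{propSS}
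The commutative Frobenius algebra $A$ is semisimple.
\end{Proposition}

\begin{proof}
Let $a\in A$ be nilpotent for the commutative product. We show that $\epsilon(a)=0$. The nilradical is then an ideal inside the kernel of the Frobenius form $\epsilon$, and so it vanishes.

(1) For an oriented proper arc $\gamma$ in an unmarked surface $\Sigma$, let $m_\gamma(a)\in\End Z(\Sigma)$ be the value of $\Sigma\times I$ with a tunnel along $\gamma\times\{\frac12\}$ whose meridian is labeled $a$. Applying (A3) to the disk between two parallel tunnels gives $m_\gamma(a)m_\gamma(a')=m_\gamma(aa')$. Operators for disjoint arcs commute.

(2) Fix an arc $\gamma$ in $\An$ from the inner to the outer boundary circle, and an interval $J$ in the outer circle that misses $\gamma$. In $\An\times S^1$, drill a tunnel along $\gamma\times\{\mathrm{pt}\}$, label its meridian by $a$, and declare $J\times S^1$ outgoing. This defines a vector $\nu\in A$.

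(3) For $n\geq1$, form a surface $\Sigma_n$ by attaching $n$ copies of $\An$, along their intervals $J$, to one boundary circle of another annulus. It contains $n$ disjoint copies $\gamma_1,\dots,\gamma_n$ of $\gamma$. By (1), the operator $m_{\gamma_1}(a)\cdots m_{\gamma_n}(a)$ is nilpotent, so its trace is zero. This trace is the value of $\Sigma_n\times S^1$ with $n$ labeled tunnels. Cutting along the annuli $J\times S^1$ identifies it with the value of $S^1\times S^1\times I$ with $n$ parallel essential loops on one boundary torus, each labeled $\nu$.

Now exchange the two circle directions. The same decorated manifold becomes the trace of the cylinder $\An\times I$ with $n$ loops labeled $\nu$ on one free side. That cylinder acts on $A$ as $*$-multiplication by $\nu^{*n}$. Hence
\[
\tr\bigl(A\to A,\ a'\mapsto\nu^{*n}*a'\bigr)=0\qquad\text{for all }n\geq1 .
\]
In characteristic zero this forces $\nu$ to be nilpotent for $*$. Since $\epsilon$ is multiplicative for $*$, we get $\epsilon(\nu)=0$.

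(4) The number $\epsilon(\nu)$ is computed by attaching a 2-handle along $J\times S^1$. This turns $\An\times S^1$ into a solid torus with a pocket, and the tunnel joins the pocket to the boundary torus. Removing a pocket together with such a tunnel leaves a solid torus, in whose boundary the meridian of the tunnel bounds a disk. By (A1),
\[
0=\epsilon(\nu)=\epsilon(a)\,Z(\D\times S^1)=\epsilon(a)\dim Z(\D)=\epsilon(a).\qedhere
\]
\end{proof}

Every primitive idempotent $e\in A$ satisfies $\epsilon(e)\neq0$ and $\Delta(e)=e\otimes e/\epsilon(e)$. Let $\cI$ be the finite set of pairs $x=(e,d)$ with $e$ a primitive idempotent and $d^2=\epsilon(e)$. Put $d_x=d$, $\tau_x=e/d$ and $-x=(e,-d)$. Let $\cO\subset\cI$ contain one member of each pair $\{x,-x\}$. Then
\begin{equation}\label{eqTau}
\tau_x\tau_x=d_x^{-1}\tau_x,\qquad
\Delta(\tau_x)=d_x^{-1}\tau_x\otimes\tau_x,\qquad
\epsilon(\tau_x)=d_x,\qquad
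\Omega=\sum_{x\in\cO}d_x\tau_x .
\end{equation}
Moreover, $\epsilon(\tau_x\tau_y)$ equals $\pm1$ if $y=\pm x$, and $0$ otherwise.

\subsection{Cutting loops open}

So far $\tau_x$ can only label closed loops. Let $\widehat\Lambda$ be $\Lambda$ with the elements of $\cI$ added as new edge labels, and with no new coupon labels. We call the objects of $\Cob^\Lambda\subset\Cob^{\widehat\Lambda}$ \emph{old}.

\begin{Proposition}\label{propExt}
There is a symmetric monoidal functor $\widehat Z\colon\Cob^{\widehat\Lambda}\to\svect$ whose restriction to $\Cob^\Lambda$ is monoidally isomorphic to $Z$, and in which a closed edge labeled $x\in\cI$ acts as a loop labeled $\tau_x$. Each space $\widehat Z(\Sigma)$ is purely even or purely odd.
\end{Proposition}

\begin{proof}
(1) \emph{A linear category.} Keep the objects of $\Cob^{\widehat\Lambda}$. As morphisms $\Sigma\to\Sigma'$ take linear combinations of pairs $(M,v)$, where $M\colon\Xi\sqcup\Sigma\to\Sigma'$, the surface $\Xi$ is old, and $v\in Z(\Xi)$. If $\Sigma$ and $\Sigma'$ are old, every new edge of $M$ is a closed loop. Labeling these loops by the vectors $\tau_x$ and inserting $v$, we obtain a linear map $Z(\Sigma)\to Z(\Sigma')$. This assignment respects composition, disjoint union and traces. In particular, it gives a multiplicative evaluation of the endomorphisms of $\varnothing$.

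Call $f\colon\Sigma\to\Sigma'$ negligible if $\tr(gf)$ evaluates to zero for all $g\colon\Sigma'\to\Sigma$. The negligible morphisms form a tensor ideal. Let $\cS$ be the additive and idempotent completion of the quotient. It is a rigid symmetric monoidal linear category with $\End(\one)=\K$ and without nonzero negligible morphisms.

Every linear map between state spaces of old surfaces is realized by a pair $(M,v)$, with $M$ a union of cylinders. Since the trace pairing of linear maps is perfect, old surfaces satisfy
\[
\Hom_{\cS}(\Sigma,\Sigma')=\Hom_\K(Z(\Sigma),Z(\Sigma')).
\]
It follows that $\Sigma\cong Z(\Sigma)\otimes\one$ in $\cS$, naturally and monoidally in the old surface $\Sigma$. Call an object of $\cS$ \emph{trivial} if it is a finite direct sum of copies of $\one$. The trivial objects form a copy of $\vect$ that is closed under retracts.

(2) \emph{A cutting relation.} Consider the disk with two marked points labeled $x\in\cI$, of opposite signs. We claim that in $\cS$ its cylinder equals $d_x^{-1}$ times the disjoint union of two balls, each carrying one arc labeled $x$. It suffices to compare traces against an arbitrary $g$. There are no coupons on new edges, so the two strands of the cylinder close up either to two loops or to one loop. The claim now follows from (A3), together with the first identity of \eqref{eqTau} in the case of two loops and the second in the case of one loop.

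(3) \emph{Removing marked points.} Suppose $\Sigma$ has two marked points labeled $x$, of opposite signs. Let $\Sigma^+$ be obtained by attaching a band orientably at these two points and erasing them. Define $f\colon\Sigma\to\Sigma^+$ as the manifold $\Sigma^+\times I$ with incoming boundary $\Sigma\times\{0\}$ and outgoing boundary $\Sigma^+\times\{1\}$. The band at level $0$ is free, and we draw an edge labeled $x$ along its core. Define $g\colon\Sigma^+\to\Sigma$ in the same way with the two levels exchanged.

The composite $gf$ is $\Sigma\times I$ with a 1-handle attached, along which two edges labeled $x$ run in opposite directions. Cutting the handle by (2) gives $gf=d_x^{-1}\id_\Sigma$. So $\Sigma$ is a retract of $\Sigma^+$. The new marked points of $\Sigma\sqcup\overline\Sigma$ can all be paired off in this way. Hence $\Sigma\sqcup\overline\Sigma$ is a retract of an old surface, and is trivial for every $\Sigma$.

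(4) \emph{The structure of $\cS$.} Let $X$ be a surface, viewed in $\cS$. By (3), the algebra $E=X\otimes X^*$ has the form $R\otimes\one$, where $R=\End(X)$ is finite-dimensional. In any rigid symmetric monoidal category, the two-sided multiplication $E\otimes E^{\mathrm{op}}\to E\otimes E^*$ is a permutation of four tensor factors, hence an isomorphism. Thus $R\otimes R^{\mathrm{op}}\to\End_\K(R)$ is bijective, and $R$ is zero or a matrix algebra. So $X$ is zero, or $X\cong L^{\oplus N}$ with $\End(L)=\K$. The object $L\otimes L^*$ is a retract of $E$, hence trivial, and $\Hom(\one,L\otimes L^*)=\K$. Therefore $L$ is invertible.

A nonzero morphism $f\colon L\to L'$ between invertible objects is not negligible. So $gf$ is a nonzero scalar for some $g$, and $f$ is an isomorphism because $\End(L')=\K$. Consequently, the finite direct sums of invertible objects form a full subcategory $\cS'$ that contains all surfaces and is the linear span of the Picard groupoid of $\cS$.

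(5) \emph{A fiber functor.} A braided categorical group determines a quadratic map from its group of isomorphism classes to the automorphism group of its unit, given by self-braiding. Every morphism between such quadratic maps is induced by a braided monoidal functor \cite[Theorem~3.3]{JS}. For the Picard groupoid of $\cS$, which is symmetric, the quadratic map is a homomorphism to $\{\pm1\}\subset\K^\times$. Hence there is a symmetric monoidal functor to the groupoid of super lines that is the identity on $\K^\times$. It sends $L$ to an even or odd line according to the self-braiding of $L$. Extend it linearly to $\cS'\to\svect$, and let $\widehat Z$ be its composite with $\Cob^{\widehat\Lambda}\to\cS'$. The assertions follow from (1) and (4).
\end{proof}

\subsection{The category of boundary lines}

For a word $w$ in $\widehat\Lambda$ put $H(w)=\widehat Z(\D_w)$. Given a planar tangle, take its collar and declare its input disks incoming. Then $\widehat Z$ gives an even map from the tensor product of the input spaces to the output space. Gluing collars corresponds to composing tangles, and the identity tangle gives a cylinder. So the spaces $H(w)$ form a planar algebra in $\svect$.

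Equivalently, they are the morphism spaces of a pivotal monoidal category enriched in super vector spaces, whose objects are the words. We have $H(\varnothing)=\K$. A closed diagram evaluates to the value of a decorated ball, so the category is spherical. The pairing of $H(\overline w)$ with $H(w)$ is the value of a bent cylinder, so it is perfect, and the cutting rule (L4) holds for $\widehat Z$.

\begin{Proposition}\label{propCat}
Let $\cD$ be the additive envelope of the category of words and even morphisms. Then $\cD$ is a spherical superfusion category with enriched morphism spaces $H(w)$. Its simple objects are the elements $x\in\cI$, with $\dim(x)=d_x$ and $\psi x\cong-x$.
\end{Proposition}

\begin{proof}
Let $x,y\in\cI$. The superdimension of the enriched morphism space from $x$ to $y$ is the value of a solid torus with two oppositely oriented longitudes labeled $\tau_x$ and $\tau_y$. By (A3) this value is $\epsilon(\tau_x\tau_y)$. The space is purely even or purely odd by Proposition~\ref{propExt}. Hence it is an even line for $y=x$, an odd line for $y=-x$, and zero otherwise. The trace of $\id_x$ is $\epsilon(\tau_x)=d_x\neq0$. By perfectness of the pairing, a nonzero odd morphism $x\to-x$ is invertible.

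Now let $w$ be any word, and consider the collar of the parallel strands representing $\id_w$. Drill a boundary-parallel tunnel that passes under all the strands. By (A2) and \eqref{eqTau}, the value is unchanged if the meridian carries $\sum_{x\in\cO}d_x\,x$. Cut along the disk between the tunnel and the strands, which meets the meridian once, and insert the copairing. The result is again the collar of a disk. On it, the strands end on two coupons that are joined by the remaining arc of the meridian. This is the identity (G3).

Expanding the copairings in homogeneous bases, we see that $\id_w$ is a sum of composites of even morphisms through objects $x$ or $-x$ with $x\in\cO$. So in $\cD$ the word $w$ is a retract of a finite direct sum of elements of $\cI$. These have scalar endomorphisms and no even morphisms between distinct ones, so $w$ is itself such a direct sum. Therefore $\cD$ is a spherical fusion category with simple objects $\cI$.

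The unit is isomorphic to a single $x_0\in\cI$. The object $\psi=-x_0$ is oddly isomorphic to $\one$ and has dimension $-d_{x_0}=-1$. By \cite[Theorem~1.15]{BE} it makes $\cD$ a superfusion category with the given enrichment. Finally, $\psi x$ is oddly isomorphic to $x$, so it is isomorphic to $-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We extend $\widehat Z$ to a functor $T\colon\Cob^{\cD}\to\svect$. An edge labeled by a word is replaced by parallel edges. A coupon labeled $f\in H(w)$ is replaced by an incoming disk along which $f$ is inserted. Direct sums of words are expanded additively: state spaces become direct sums over the choices of summands at the marked points, and cobordisms become sums over the choices on the edges, with coupons replaced by their matrix entries. By construction $T$ satisfies (L1). It satisfies (L2) by (A2) and \eqref{eqTau}.

Let $F$ send an edge label of $\Lambda$ to the corresponding one-letter word, and a coupon label to the value of $\widehat Z$ on its collar. Then $T\circ F$ is the restriction of $\widehat Z$ to $\Cob^\Lambda$, so $T\circ F\cong Z$.

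It remains to arrange (L3). In a connected cobordism with nonempty free boundary, a pocket can be joined to the free boundary by a tunnel. By (A2) and (A1), it contributes the factor
\[
\epsilon(\Omega)=\sum_{x\in\cO}d_x^2=\mu ,
\]
which is nonzero by Proposition~\ref{propCat}. Let $q\in T(S^2)=Z(S^2)$ be the vector of a ball with a pocket. Then $q^2=\mu q$, because the first pocket supplies a free boundary for the second. So $p=q/\mu$ is an idempotent, and $T\cong pT\oplus(1-p)T$.

Inserting $p$ has no effect on a connected cobordism with nonempty free boundary. Hence $(1-p)T$ is the extension by zero of a TQFT $W$ on $\Cob_3$. It takes values in $\vect$, because closed surfaces are old. For the same reason $pT$ still satisfies (L1) and (L2), and it satisfies (L3) because $qp=\mu p$. By Proposition~\ref{propTV}, $pT\cong|\cdot|_{\cD}$. Composing with $F$ and restoring the Euler factor completes the proof.
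\end{proof}

\section{Consequences}\label{secApp}

The two products and the counit of Section~\ref{secAnn} are also defined on $|\An|_{\cD}$. For an object $X\in\cD$, let $\tau_X\in|\An|_{\cD}$ be the collar of the core circle labeled $X$. Let $N_{xy}^z$ denote the fusion coefficients of $\cD$.

\begin{Lemma}\label{lemAnn}
For any spherical superfusion category $\cD$, the space $|S^2|_{\cD}$ is an even line. The algebra $|\An|_{\cD}$ has a basis of orthogonal idempotents $d_x\tau_x$, $x\in\cO$. Moreover, $\epsilon(\tau_x)=d_x$, $\tau_{\psi x}=-\tau_x$, and
\begin{equation}\label{eqFus}
\tau_x*\tau_y=\sum_{z\in\cO}\bigl(N_{xy}^z-N_{xy}^{\psi z}\bigr)\tau_z .
\end{equation}
\end{Lemma}

\begin{proof}
Apply step (4) of the proof of Proposition~\ref{propTV}. For $S^2$, one pocket and one cut show that the identity has rank at most one. The even vector of the ball is nonzero, since $|S^3|_{\cD}=\mu^{-1}$. For $\An$, use one spanning arc. The cutting disk meets the meridian $x$ twice in opposite directions, so the identity is a sum of $|\cO|$ maps of rank at most one.

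By (L1), $\epsilon(\tau_x)=d_x\neq0$. Cutting the product cobordism along a disk that meets both loops gives $\tau_x\tau_y=\delta_{x,y}d_x^{-1}\tau_x$ for $x,y\in\cO$. So the $d_x\tau_x$ are nonzero orthogonal idempotents, and they form a basis. This holds for every choice of $\cO$, so $d_{\psi x}\tau_{\psi x}=d_x\tau_x$. Finally, $\tau_X$ is additive in $X$ and $\tau_X*\tau_Y=\tau_{X\otimes Y}$, which gives \eqref{eqFus}.
\end{proof}

\subsection{Boundary locality as a dimension count}

Let $\cC$ be an ordinary spherical fusion category with set of simple objects $\cO(\cC)$.

\begin{Theorem}\label{thmAx}
Let $Z\colon\Cob^{\cC}\to\vect$ be a boundary-defect TQFT satisfying \textup{(P4)}.
\begin{enumerate}[\upshape(i)]
\item Condition \textup{(P3)} holds if and only if $\dim Z(\D_w)=\dim\Hom_{\cC}(\one,w)$ for all words $w$. In this case $Z\cong(|\cdot|_{\cD}\circ F)\oplus W$, where $F\colon\cC\to\cD$ is a pivotal functor that is bijective on enriched morphism spaces.
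\item Assume these conditions. Then $Z\cong|\cdot|_{\cC}$ if and only if $\dim Z(S^2)=1$ and $\dim Z(\An)=|\cO(\cC)|$. The last equality may be replaced by $Z(S^2\times I)=\dim(\cC)$, where both spheres are free.
\item Conditions \textup{(P1)}, \textup{(P3)} and \textup{(P4)} imply $Z\cong|\cdot|_{\cC}$, and hence \textup{(P2)}.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Applying (P3) and (P4) to $\D_w\times S^1$ gives the dimension formula. Conversely, assume the formula. By (P4), the collars of graphs in $\D_w$ and $\D_{\overline w}$ pair in the same way as their evaluations in $\cC$. So the collars of single coupons labeled by a pair of dual bases are dual bases of $Z(\D_w)$ and $Z(\D_{\overline w})$, which gives (P3). It also follows that the collar of any graph depends only on its evaluation, and does so linearly. This identifies $\Hom_{\cC}(\one,w)$ with $Z(\D_w)$, compatibly with planar composition. The empty word shows that the boundary is simple, and $\lambda=1$ by (P4). Theorem~\ref{thmMain} applies, and the identification just made is the assertion about $F$.

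(ii) By (i), the simple objects of $\cC$ are sent to simple objects in distinct pairs $\{x,\psi x\}$. So we may assume $\cO(\cC)\subset\cO$. We have $\dim Z(\An)=|\cO|$ by Lemma~\ref{lemAnn}, and $Z(S^2\times I)=\mu$. Since a nonempty sum of numbers $d_x^2$ is nonzero, each of the two alternative conditions is equivalent to $\cO(\cC)=\cO$. This means that $F$ induces an equivalence $\cC\boxtimes\svect\simeq\cD$. Also $\dim Z(S^2)=1+\dim W(S^2)$. Finally, $W(S^2)=0$ forces $W=0$, since a ball can be cut out of every nonempty cobordism.

(iii) Applied to a ball, (P1) gives $\mu=Z(S^2\times I)=\dim(\cC)$. Applied to $S^2\times S^1$, it then gives $Z(S^2\times S^1)=|S^2\times S^1|_{\cD}=1$, because $W$ vanishes once there is a pocket. So (ii) applies.
\end{proof}

\subsection{Theories without boundary}

A boundary need not be simple. For example, applying a two-dimensional TQFT to the free boundary produces a theory in which $Z(\D)$ is any prescribed commutative Frobenius algebra. For conclusions about the bulk, one simple summand is enough. This gives a counterpart of the theorem of \cite{FT} for non-extended theories.

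\begin{Corollary}
Let $Y\colon\Cob_3\to\vect$ be a TQFT with $\dim Y(S^2)=1$. Suppose that $Y$ extends to a theory $Z$ on $\Cob^\varnothing$ for which the algebra $Z(\D)$ has a one-dimensional direct factor, for instance because it is nonzero and semisimple. Then $Y$ is isomorphic to the restriction of $|\cdot|_{\cD}$ for a spherical superfusion category $\cD$.
\end{Corollary}

\begin{proof}
Let $e\in Z(\D)$ be the idempotent of that factor. Insert $e$ into each component of the free boundary of each cobordism, and replace each state space by the image of the resulting cylinder. Since $e^2=e$, this is again a TQFT. It restricts to $Y$, and its disk space is $\K e$. Apply Theorem~\ref{thmMain}. The Euler factor is trivial on $\Cob_3$, and $W=0$ because $\dim Y(S^2)=1$.
\end{proof}

\subsection{When are super vector spaces needed?}

We first record how splitting is seen in the annulus algebra. Suppose that a theory has a presentation as in Theorem~\ref{thmMain} by $\cD$, and also one by an ordinary category $\cD_0$. The idempotents $d_x\tau_x$ and the numbers $\epsilon(d_x\tau_x)=d_x^2$ of Lemma~\ref{lemAnn} are intrinsic to the normalized theory. So the loop vectors of the simple objects of $\cD_0$ agree with the $\tau_x$ up to sign. In other words, they are the $\tau_x$ for a suitable choice of $\cO$, and for this choice the coefficients in \eqref{eqFus} are nonnegative.

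\begin{Lemma}\label{lemSplit}
Suppose that $z$ and $\psi z$ never both occur in a product of two simple objects of $\cD$. If $\cO$ can be chosen so that all coefficients in \eqref{eqFus} are nonnegative, then $\cD$ is split.
\end{Lemma}

\begin{proof}
The assumptions force $N_{xy}^{\psi z}=0$ for $x,y,z\in\cO$. Since $\psi$ is central and has order two, $\cO$ and $\psi\cO$ are then the even and odd parts of a $\Z/2$-grading. The unit is even, so $\psi$ is odd.
\end{proof}

With defects, ordinary categories do not suffice, even when (P3) and (P4) hold.

\begin{Example}\label{exSuper}
Let $\cC$ be the category of $\Z/2$-graded vector spaces, with the spherical structure for which the nontrivial simple object $k$ has dimension $-1$. Let $\cD=\vect_{\Z/4}\boxtimes\svect$, let $g$ generate $\Z/4$, and put $F(k)=g^2\boxtimes\psi$. A nonzero homogeneous collar vector with $n$ marked points labeled $k$ has parity $n$, and its existence forces $2n=0$ in $\Z/4$. So $Z=|\cdot|_{\cD}\circ F$ takes values in $\vect$. It satisfies (P3) and (P4).

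A loop labeled $k$ gives the vector $-\tau_{g^2}$. In a presentation of $Z$ by a relabeling into an ordinary category, the simple loop vectors would be $\pm\tau_{g^j}$ with nonnegative structure constants. They would therefore include $\tau_g*\tau_g=\tau_{g^2}$. But every loop vector is a nonnegative combination of the simple ones, so no such presentation exists.
\end{Example}

\begin{Theorem}\label{thmSph}
The following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every fusion category over $\K$ admits a spherical structure.
\item Every spherical superfusion category is split.
\item Every TQFT $Z\colon\Cob^\varnothing\to\vect$ with simple boundary is isomorphic to $E_\lambda\otimes(|\cdot|_{\cD_0}\oplus W)$ for an ordinary spherical fusion category $\cD_0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\cP$ be the pointed braided category on $\Z/4$ with quadratic form $j\mapsto\xi^{j^2}$, where $\xi$ is a primitive eighth root of unity. Give it the spherical structure with all dimensions equal to $1$. If $g$ is the generator, then $g^2$ is a central object of order two with self-braiding $-1$.

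(i)$\Rightarrow$(ii). Let $(\cD,\psi)$ be given. In $\cD\boxtimes\cP$, the central object $\psi\boxtimes g^2$ has order two and self-braiding $+1$. So it generates a copy of $\mathsf{Rep}(\Z/2)$ in the center, which embeds in $\cD\boxtimes\cP$. The de-equivariantization $\cE$, that is, the category of modules over $\one\oplus(\psi\boxtimes g^2)$, is a fusion category \cite[Section~2.6]{ENO2}. The free module functor is fully faithful on $\cD$, since $g^2\not\cong\one$, and it identifies $\psi$ with $g\otimes g$.

By (i), $\cE$ has a spherical structure. In it the invertible object $g$ has dimension $\pm1$, so $\psi$ has dimension $+1$. The restriction of this structure to $\cD$ differs from the given one by a monoidal automorphism of the identity functor. This automorphism acts on simple objects by signs, because $d_x^2$ is independent of the spherical structure. It acts on $\psi$ by $-1$, so it defines the required grading.

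(ii)$\Rightarrow$(iii) follows from Theorem~\ref{thmMain}.

(iii)$\Rightarrow$(i). Let $\cF$ be a fusion category, and let $\widetilde\cF$ be its pivotalization \cite[Section~7.21]{EGNO}. This is a spherical fusion category that is a $\Z/2$-equivariantization of $\cF$. It contains a central object $s$ of order two, with self-braiding $+1$ and dimension $-1$. Under the forgetful tensor functor $\widetilde\cF\to\cF$, each simple object of $\cF$ has exactly two simple lifts, which are exchanged by $s$. Put
\[
\cD=\widetilde\cF\boxtimes\cP,\qquad\psi=s\boxtimes g^2 .
\]
This is a spherical superfusion category. It is graded by $\Z/4$, and $\psi$ has degree $2$.

The restriction $Z$ of $|\cdot|_{\cD}$ to $\Cob^\varnothing$ takes values in $\vect$. Indeed, its state spaces are spanned by collars of graphs with simple edge labels and homogeneous coupons. A nonzero coupon is even if the total degree of its legs is $0$, and odd if it is $2$. There are no marked points, so these degrees add up to $0$ in $\Z/4$. Hence the number of odd coupons is even.

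The boundary of $Z$ is simple, so (iii) gives a presentation by an ordinary category. The objects $z$ and $\psi z$ have different degrees. By Lemma~\ref{lemSplit} and the discussion before it, $\cD$ has a $\Z/2$-grading in which $\psi$ is odd. The square $g^2$ is even, so $s$ is odd. The even part of $\widetilde\cF$ therefore contains exactly one lift of each simple object of $\cF$. The forgetful functor restricts to a tensor equivalence from this spherical category onto $\cF$.
\end{proof}

A theory over $\mathbb C$ is \emph{unitary} if its state spaces are Hilbert spaces, compatibly with disjoint union, and mirror images of cobordisms are sent to adjoint maps. For these theories no conjecture is needed.

\begin{Corollary}\label{corUn}
Every unitary TQFT $Z\colon\Cob^\varnothing\to\vect$ with simple boundary is isomorphic to $E_\lambda\otimes(|\cdot|_{\cD_0}\oplus W)$ for an ordinary spherical fusion category $\cD_0$.
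\end{Corollary}

\begin{proof}
Here $\lambda=\|b\|^2>0$. After rescaling the inner products, $E_{\lambda^{-1}}\otimes Z$ is again unitary, so we assume $\lambda=1$. The two-dimensional theory $S\mapsto Z(S\times I)$ is unitary. Thus $A$ is a commutative $C^*$-algebra with $\langle a,a'\rangle=\epsilon(a^*a')$ \cite{DJ}, and we may choose $\cO$ so that all $d_x$ are positive. The mirror image of the cobordism defining $m_\gamma$ is the same cobordism with its annulus made outgoing, so $m_\gamma(a)^\dagger=m_\gamma(a^*)$. In particular, each $m_\gamma(d_x\tau_x)$ is an orthogonal projection.

Let $P$ be a pair of pants in $\partial B^3$, and let $v\in Z(P)$ be the vector of the ball. Let $\gamma_1,\gamma_2,\gamma_3$ be disjoint arcs joining the three boundary circles of $P$ cyclically. The associated projections commute, so for $x,y,z\in\cO$,
\[
\bigl\langle v,\;m_{\gamma_1}(d_x\tau_x)\,m_{\gamma_2}(d_y\tau_y)\,m_{\gamma_3}(d_z\tau_z)\,v\bigr\rangle\geq0 .
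\]
The left-hand side is the value of $S^3$ with three pockets, joined cyclically by three tunnels along an unknot. This manifold is a solid torus, and the three meridians are longitudes of it. For suitable orientations of the arcs, (A3) identifies the value with $d_xd_yd_z\,\epsilon\bigl((\tau_x*\tau_y)\tau_z\bigr)$. Hence all coefficients in \eqref{eqFus} are nonnegative. For the category $\cD$ of Proposition~\ref{propCat}, the spaces $H(xy\overline z)$ are purely even or purely odd. So Lemma~\ref{lemSplit} applies, and $\cD$ is split.
\end{proof}

\end{document}
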